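\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ppp}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\OO}{\overline{\Omega}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Time dependent coefficients from a single measurement]
{Determination of general time dependent coefficients in fractional diffusion equations from a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\ppp_t^\alpha u-\dv(a\nabla u)+qu=F$, $0<\alpha\le1$, with coefficients depending on all the space and time variables. We construct one smooth source for which the solution, observed at one arbitrarily placed point, determines both $a(x,t)$ and $q(x,t)$. For $a=1$ we construct one smooth Dirichlet input for which the flux on a part of the boundary determines $q(x,t)$. The coefficients are assumed to be Gevrey functions of time of order $s<2/\alpha$, so they may have compact support. For the boundary measurement this threshold is optimal: when $s=2/\alpha$, uniqueness fails for every input.
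\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded connected open set $\Omega\subset\R^d$, $d\ge1$, with smooth boundary and outward unit normal $\nu$. Write $Q=\Omega\times(0,T)$ and $\Sigma=\ppp\Omega\times(0,T)$. For $0<\alpha\le1$ we study two initial-boundary value problems, one driven by an interior source,
\begin{equation}\label{eq1}
\left\{\begin{aligned}
\ppp_t^\alpha u-\dv(a(x,t)\nabla u)+q(x,t)u&=F&&\text{in }Q,\\
u&=0&&\text{on }\Sigma,\\
u(\cdot,0)&=0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
and one driven by a boundary input,
\begin{equation}\label{eq2}
\left\{\begin{aligned}
\ppp_t^\alpha v-\Delta v+q(x,t)v&=0&&\text{in }Q,\\
v&=f&&\text{on }\Sigma,\\
v(\cdot,0)&=0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The symbol $\ppp_t^\alpha$ stands for $\ppp_t$ when $\alpha=1$, and otherwise for the Caputo derivative
\[
\ppp_t^\alpha g(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-r)^{-\alpha}g'(r)\,dr .
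\]

Our inverse problem is to find the coefficients, as functions of $(x,t)$, from a single experiment. In \eqref{eq1} we record $u(x_0,t)$ at one point $x_0\in\Omega$. In \eqref{eq2} we record $\ppp_\nu v$ on a part of $\Sigma$.

Equations of this type describe anomalous transport, for instance of a contaminant in heterogeneous soil (see Metzler and Klafter \cite{MK}). There $a$ is the diffusivity and $q$ is a reaction rate. A medium which changes in time cannot in general be returned to its earlier state, so an experiment cannot be repeated with another input. This makes a single measurement the natural data for time dependent coefficients. For fractional calculus we refer to Podlubny \cite{P}, and for the forward theory to Sakamoto and Yamamoto \cite{SY} and Zacher \cite{Z}.

Section 2 contains the results and compares them with earlier work. Section 3 gives the estimates that we need for the forward problem. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 4, 5 and 6.

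\section{Main results}

Coefficients and inputs are real valued. For a Banach space $X$ and $s>1$, the Gevrey class $G^s(X)$ consists of the smooth maps $g:\R\to X$ such that, for some $C$,
\[
\sup_t\|g^{(n)}(t)\|_X\le C^{n+1}(n!)^s,\qquad n=0,1,2,\dots
\]
We say that $g$ is of class $G^s$ on an open interval if such bounds hold on its compact subsets. Since $s>1$, these classes contain cut-off functions. In particular the values of a coefficient on one time interval say nothing about its values on a disjoint one. In \eqref{eq1} we assume
\begin{equation}\label{A1}
a,q\in G^s(C^\ell(\OO))\ \text{ for every }\ell,\qquad \inf a>0,
\end{equation}
and in \eqref{eq2} only
\begin{equation}\label{A2}
q\in G^s(L^\infty(\Omega)).
\end{equation}
A boundary input $f$ is called admissible if it is the trace of some $H\in H^2(\R;H^2(\Omega))$ vanishing for $t\le0$.

\begin{thm}\label{t1}
There is a source $F\in C^\infty(\OO\times\R)$, vanishing for $t\le0$ and depending only on $\Omega$, $T$ and $\alpha$, with the following property. Let $1<s<2/\alpha$, let $(a_i,q_i)$, $i=1,2$, satisfy \eqref{A1}, and let $u_i$ be the corresponding solutions of \eqref{eq1}. Let $x_0$ be any point of $\Omega$ and $I\subset(0,T)$ any open interval. If
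\[
u_1(x_0,t)=u_2(x_0,t),\qquad t\in I,
\]
then $a_1=a_2$ and $q_1=q_2$ in $\Omega\times I$. The same conclusion holds if $(u_1-u_2)(x_0,\cdot)$ is merely of class $G^s$ on $I$.
\end{thm}

For the boundary measurement, let $\Gamma$ be an open subset of $\ppp\Omega$ such that, for some point $x_*$ outside the convex hull of $\OO$,
\begin{equation}\label{A3}
\Gamma\supset\{x\in\ppp\Omega:\ (x-x_*)\cdot\nu(x)\le0\}.
\end{equation}
The choice $\Gamma=\ppp\Omega$ is always allowed. If $\Omega$ is strictly convex, every nonempty open $\Gamma$ is allowed.

\begin{thm}\label{t2}
Let $d\ge2$. There is a smooth admissible input $f$, depending only on $\Omega$, $T$ and $\alpha$, with the following property. Let $1<s<2/\alpha$, let $q_1,q_2$ satisfy \eqref{A2}, and let $v_i$ be the corresponding solutions of \eqref{eq2}. Let $\Gamma$ satisfy \eqref{A3} and let $I\subset(0,T)$ be an open interval. If
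\[
\ppp_\nu v_1=\ppp_\nu v_2\quad\text{on }\Gamma\times I,
\]
then $q_1=q_2$ in $\Omega\times I$. The same conclusion holds if the difference of the fluxes is merely of class $G^s$ on $I$, with values in $L^2(\Gamma)$.
\end{thm}

The range of $s$ in Theorem \ref{t2} cannot be enlarged, whatever the input.

\begin{thm}\label{t3}
For every admissible $f$ there are $q_1,q_2$, belonging to $G^{2/\alpha}(C^\ell(\OO))$ for all $\ell$ and different in $Q$, such that the solutions of \eqref{eq2} satisfy $\ppp_\nu v_1=\ppp_\nu v_2$ on all of $\Sigma$.
\end{thm}

Our starting point is the work of Fujishiro and Kian \cite{FK}. From $u(x_0,\cdot)$ they recover, with Lipschitz stability, a scalar function of time multiplying a known source or a known potential. They need the known factor to stay away from zero at $x_0$, and they point out that the fractional problem was open without this condition. For separated sources, distant observation points were treated later by Liu and Zhang \cite{LZ}; see the survey \cite{LLY}. In Theorem \ref{t1} the observation is the same as in \cite{FK}, but the unknowns are two functions of $d+1$ variables and nothing is assumed at $x_0$.

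The other results that we know on space-time dependent coefficients in these equations restrict the unknown or use much larger data. Kian and Yamamoto \cite{KY} recover a potential which is independent of one space variable. Durdiev \cite{D} uses the trace of the solution on a hyperplane, and Jin and Zhou \cite{JZ} observe the solution throughout $Q$. For $\alpha=1$, general potentials are determined from infinitely many boundary measurements, see Isakov \cite{I}, Choulli and Kian \cite{CK}, and Liu and Purohit \cite{LP}. A single boundary measurement is known to determine time independent coefficients (Kian, Li, Liu and Yamamoto \cite{KLLY}) and certain space-time dependent sources in a time independent medium (Janno and Kian \cite{JK}, Janno \cite{J}). To our knowledge, Theorems \ref{t1} and \ref{t2} are new also for $\alpha=1$.

The idea of superposing countably many inputs in one is not ours. In \cite{KLLY} the responses are separated by analyticity in time, which time dependent coefficients destroy. For the wave equation they are separated by propagating singularities or wave packets, see Helin, Lassas and Oksanen \cite{HLO} and Feizmohammadi and Kian \cite{FeK}. The latter work, which recovers a time dependent potential, is the closest in spirit to ours. Diffusion propagates no singularities, so we give each input its own frequency bands. A signal of frequency $\omega$ is damped by $e^{-C|\omega|^{\alpha/2}}$ on crossing the medium, while Gevrey coefficients mix different bands only at the level $e^{-c|\omega|^{1/s}}$. The signal dominates exactly when $s<2/\alpha$. Causality then carries the information to real Laplace parameters, where the maximum principle applies.

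We stress what is not claimed. In contrast with \cite{FK}, the input is chosen by us, the coefficients are regular in time, and no stability estimate is proved. We do not know whether the bound on $s$ is optimal in Theorem \ref{t1}.

\section{Forward problem}

We set $\beta=\alpha/2$ and
\[
P=\ppp_t^\alpha-\dv(a\nabla\,\cdot\,)+q .
\]
Functions are defined for all $t\in\R$, and $\widehat w(\omega)$ is the Fourier transform in $t$. For $\sigma>0$ we define $\ppp_t^\alpha$ by $e^{-\sigma t}\ppp_t^\alpha u=(\sigma+\ppp_t)^\alpha(e^{-\sigma t}u)$, where $(\sigma+\ppp_t)^\alpha$ is the Fourier multiplier $(\sigma+i\omega)^\alpha$. This is the Caputo derivative when $u$ is smooth and vanishes for $t\le0$. A linear map is called \emph{causal} if, for every $t_0$, it preserves the property of vanishing for $t<t_0$. As only $0\le t\le T$ matters, we cut off the coefficients so that $a-1$ and $q$ have compact support in $t$.

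A function $\vp:\R\to[0,\infty)$ is an \emph{$\ve$-slow weight} if
\[
|\vp(\omega)-\vp(\omega')|\le\ve|\omega-\omega'|^{1/s}\quad\text{for all }\omega,\omega'.
\]
With $\langle\omega\rangle=(1+\omega^2)^{1/2}$, we put
\[
\|w\|_{\vp,N,\ell}^2=\int_\R e^{2\vp(\omega)}\langle\omega\rangle^{2N}\|\widehat w(\omega)\|_{H^\ell(\Omega)}^2\,d\omega .
\]

\begin{prop}\label{p1}
Let $s>1$, $\ell\ge0$, $a\in G^s(W^{\ell+1,\infty}(\Omega))$ with $\inf a>0$, and $q\in G^s(W^{\ell,\infty}(\Omega))$. Let $\sigma^\alpha\ge\|q\|_\infty+2$. If $e^{-\sigma t}F\in L^2(\R;L^2(\Omega))$, then $Pu=F$ has a unique solution $u=P^{-1}F$ with $e^{-\sigma t}u\in L^2(\R;H^1_0(\Omega))$, and $P^{-1}$ is causal. For every $N\ge0$ there are $\ve,C>0$ such that
\begin{equation}\label{p1a}
\|e^{-\sigma t}u\|_{\vp,N,\ell+2}\le C\|e^{-\sigma t}F\|_{\vp,N+\ell+1,\ell}
\end{equation}
for all bounded $\ve$-slow weights $\vp$.
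\end{prop}

The solution of \eqref{eq1} is $u=P^{-1}F$. That of \eqref{eq2} is $v=H-P^{-1}PH$, with $a=1$. We also need the following form of Luchko's maximum principle \cite{L}.

\begin{prop}\label{p2}
Let \eqref{A1} hold and let $z\in C^1((-\infty,t_1];C^2(\OO))$ vanish for $t\le t_0$. If $Pz\ge0$ in $\Omega\times(t_0,t_1]$ and $z\ge0$ on $\ppp\Omega\times(t_0,t_1]$, then $z\ge0$.
\end{prop}

\subsection{Preliminary}
Exponential weights are a classical tool for Gevrey classes (see Bj\"orck \cite{B}). We use them through the next lemma, where $e^{\vp(D)}$ is the Fourier multiplier $e^{\vp(\omega)}$.

\begin{lem}\label{l1}
Let $X$ be a Hilbert space and let $b\in G^s(\mathcal B(X))$ have compact support. Then, as $\ve\to0$,
\[
\|e^{\vp(D)}\,b\,e^{-\vp(D)}-b\|_{\mathcal B(L^2(\R;X))}\to0
\]
uniformly over all $\ve$-slow weights $\vp$.
\end{lem}

\begin{proof}
Repeated integration by parts gives $\|\widehat b(\omega)\|\le Ce^{-c|\omega|^{1/s}}$. On the Fourier side the operator has kernel $(2\pi)^{-1}(e^{\vp(\omega)-\vp(\omega')}-1)\widehat b(\omega-\omega')$. By Young's inequality its norm is at most
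\[
C\int_\R(e^{\ve|\omega|^{1/s}}-1)e^{-c|\omega|^{1/s}}d\omega,
\]
which tends to zero with $\ve$.
\end{proof}

The weight $N\log\langle\delta\omega\rangle$ is $Ns\delta^{1/s}$-slow, because $\log(1+x)\le sx^{1/s}$. Adding it to $\vp$, with $\delta$ small, we obtain
\begin{equation}\label{mult}
\|bw\|_{\vp,N,\ell}\le C\|w\|_{\vp,N,\ell}
\end{equation}
for small $\ve$, whenever $b\in G^s(W^{\ell,\infty}(\Omega))$ has compact support in $t$.

\subsection{Proof of Propositions \ref{p1} and \ref{p2}}

\begin{proof}[\bf Proof of Proposition \ref{p1}]
For $w=e^{-\sigma t}u$ and $g=e^{-\sigma t}F$ the equation reads
\begin{equation}\label{w}
(\sigma+\ppp_t)^\alpha w-\dv(a\nabla w)+qw=g .
\end{equation}
Since $\operatorname{Re}(\sigma+i\omega)^\alpha\ge\sigma^\alpha$, pairing with $w$ gives $\|w\|_{L^2(\R;H^1_0)}\le C\|g\|_{L^2(\R;H^{-1})}$. This holds uniformly along the segment joining $(1,0)$ to $(a,q)$. For the pair $(1,0)$, the Fourier transform solves \eqref{w}, and the solution operator is causal by the Paley--Wiener theorem. The method of continuity gives unique solvability for $(a,q)$. Each of its steps is a Neumann series of causal operators, so causality is preserved.

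Let $\vp$ be a bounded slow weight. Then $e^{\vp(D)}w$ solves \eqref{w} with right-hand side $e^{\vp(D)}g$, and with $a$ and $q$ replaced by their conjugates under $e^{\vp(D)}$. By Lemma \ref{l1}, applied to $a-1$ and $q$, the energy estimate persists for small $\ve$. We apply it to the weights $\min(\vp+N\log\langle\delta\omega\rangle,L)$ and let $L\to\infty$. This gives
\[
\|w\|_{\vp,N,1}\le C\|g\|_{\vp,N,0}\quad\text{for every }N .
\]
Next we write \eqref{w} as
\[
-\Delta w=a^{-1}\bigl(g-(\sigma+\ppp_t)^\alpha w-qw+\nabla a\cdot\nabla w\bigr).
\]
Gevrey classes are stable under taking reciprocals. Hence \eqref{mult} and elliptic regularity give, for $0\le j\le\ell$,
\[
\|w\|_{\vp,N,j+2}\le C\bigl(\|g\|_{\vp,N,j}+\|w\|_{\vp,N+1,j+1}\bigr).
\]
Induction on $j$ proves \eqref{p1a}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p2}]
Let $\sigma^\alpha>\|q\|_\infty$ and suppose that $e^{-\sigma t}z$ has a negative minimum at $(x,t)$. Then $x\in\Omega$ and $z(x,t-r)\ge e^{-\sigma r}z(x,t)$ for all $r>0$. For $\alpha<1$ this gives
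\[
\ppp_t^\alpha z(x,t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{z(x,t)-z(x,t-r)}{r^{1+\alpha}}\,dr\le\sigma^\alpha z(x,t),
\]
and the same bound is clear for $\alpha=1$. Also $\dv(a\nabla z)\ge0$ at $(x,t)$. Thus $Pz\le(\sigma^\alpha+q)z<0$ there, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t1}}

The proof rests on two lemmata. The first one merges countably many inputs into one, and will be used again in Section 5.

Fix a function $\chi_0$ which lies in $G^s(\R)$ for every $s>1$, is positive on $(0,T+2)$, and vanishes elsewhere. One can take the infinite convolution of the uniform densities on intervals $(0,c/(j\log^2j))$, $j\ge2$; see \cite[Theorem 1.3.5]{Ho}. Fix also a smooth $\eta(t)$, supported in $(-1,T+1)$, with $\eta=1$ on $[0,T]$.

\begin{lem}\label{l2}
For $m\ge1$, let $h_m\in H^N(\R;H^\ell(\Omega))$ be real and vanish for $t\notin[t_m,T+1]$, where $t_m\in(0,T)$. Assume that $g_m=h_m/\chi_0$ satisfies
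\begin{equation}\label{l2a}
\|\widehat g_m(\omega)\|_{C^j(\OO)}\le C_{m,j}\langle\omega\rangle^j\quad\text{for all }j\ge0 .
\end{equation}
Then there is a real $H\in C^\infty(\OO\times\R)$, vanishing for $t\notin(0,T+2)$, with the following property.

Let $s>1$ and let $Y$ be a Hilbert space. Let $\cS$ be a causal linear map from the compactly supported elements of $H^N(\R;H^\ell(\Omega))$ to $L^2_{\rm loc}(\R;Y)$. Assume that, for some $\sigma,\ve,C>0$ and all bounded $\ve$-slow weights $\vp$,
\begin{equation}\label{l2b}
\|e^{\vp(D)}(e^{-\sigma t}\cS h)\|_{L^2(\R;Y)}\le C\|e^{-\sigma t}h\|_{\vp,N,\ell}.
\end{equation}
If $\cS H$ is of class $G^s$ on an open interval $I$, and $[t_m,t_m+\delta]\subset I$ with $\delta>0$, then there are $C,c>0$ such that
\begin{equation}\label{l2c}
\Bigl\|\int_0^\delta e^{-\lambda\tau}(\cS h_m)(t_m+\tau)\,d\tau\Bigr\|_Y\le Ce^{-c\lambda^{1/s}},\qquad\lambda\ge1 .
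\end{equation}
\end{lem}

\begin{proof}
For $n\ge1$, let $\Pi_n$ be the Fourier projection onto the band $B_n=\{4^n\le|\omega|<4^{n+1}\}$. Let $m(n)$ be the integer $m$ for which $n/2^{m-1}$ is odd. Each value $m$ is thus taken on an arithmetic progression of step $2^m$. Put
\[
\epsilon_n=\frac{e^{-n^2}}{1+\max_{j\le m(n)}C_{m(n),j}},\qquad G=\sum_{n\ge1}\epsilon_n\Pi_ng_{m(n)},\qquad H=\chi_0G .
\]
By \eqref{l2a}, the series converges in $H^j(\R;H^j(\Omega))$ for every $j$. So $H$ is smooth.

Fix $m$, and a scalar $\chi\in G^s(\R)$ with compact support in $I$ and equal to $1$ on $[t_m,t_m+\delta]$. Apply Lemma \ref{l1} to $\chi e^{\sigma t}$ and \eqref{mult} to $\chi_0e^{-\sigma t}$. After decreasing $\ve$, \eqref{l2b} gives
\begin{equation}\label{l2d}
\|e^{\vp(D)}\chi\,\cS(\chi_0g)\|_{L^2(\R;Y)}\le C\|g\|_{\vp,N,\ell}.
\end{equation}
Set $y=\chi\,\cS h_m$. If $m(n)=m$, then
\begin{equation}\label{l2e}
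\epsilon_ny=\chi\,\cS H-\chi\,\cS\bigl(\chi_0(G-\epsilon_ng_m)\bigr),
\end{equation}
and the Fourier transform of $G-\epsilon_ng_m$ vanishes on $B_n$. We use \eqref{l2d} with
\[
\vp(\omega)=\ve\operatorname{dist}(\omega,\R\setminus B_n)^{1/s}.
\]
This weight vanishes outside $B_n$, so the right-hand side of \eqref{l2d} for $g=G-\epsilon_ng_m$ is bounded uniformly in $n$. On $J_n=[2\cdot4^n,3\cdot4^n]$ the weight is at least $\ve4^{n/s}$. The first term on the right of \eqref{l2e} is a compactly supported $G^s$ function, so its Fourier transform is $O(e^{-c|\omega|^{1/s}})$. Since $\epsilon_n^{-1}\le Ce^{n^2}$ for our fixed $m$, we conclude that
\begin{equation}\label{l2f}
\|\widehat y\|_{L^2(J_n;Y)}\le Ce^{-c4^{n/s}}\quad\text{whenever }m(n)=m .
\end{equation}

By causality $y$ vanishes for $t<t_m$. Hence
\[
\Lambda(\lambda)=\int_0^\infty e^{-\lambda\tau}y(t_m+\tau)\,d\tau
\]
is holomorphic for $\operatorname{Re}\lambda>0$, and bounded and continuous for $\operatorname{Re}\lambda\ge0$. Dividing by a constant, we may assume $\|\Lambda\|\le1$. Given a large real $\lambda$, choose $n$ with $m(n)=m$ and $4^n\le\lambda<4^{n+2^m}$. The Poisson kernel of the half-plane at $\lambda$ is at least $c4^{-n}$ on $iJ_n$. The function $\log\|\Lambda\|$ is subharmonic and nonpositive. So Jensen's inequality and \eqref{l2f} give
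\begin{align*}
\log\|\Lambda(\lambda)\|&\le c\,4^{-n}\int_{J_n}\log\|\widehat y(\omega)\|\,d\omega\\
&\le\frac c2\log\Bigl(4^{-n}\int_{J_n}\|\widehat y(\omega)\|^2d\omega\Bigr)\le-c'\lambda^{1/s}.
\end{align*}
The part $\tau>\delta$ of the integral defining $\Lambda$ is $O(e^{-\delta\lambda})$, and \eqref{l2c} follows.
\end{proof}

We now choose the inputs. Fix integers $\ell>d/2$, $p\ge2\ell+6$ and $\mu>1/\beta$. Given $(y,t_0)\in Q$, write
\begin{equation}\label{Phi}
\tau=t-t_0,\quad b=|x-y|^{2\mu},\quad\xi=(\tau-b)_+,\quad\Phi=\xi^p,\quad\varrho=\tau^{1/(2\mu)} .
\end{equation}
On the support of $\Phi$ we have $|x-y|\le\varrho$ and $\xi\le\tau$. For $r\ge2$,
\begin{equation}\label{power}
\ppp_t^\alpha\xi^r=c_r\xi^{r-\alpha},\qquad c_r=\frac{\Gamma(r+1)}{\Gamma(r+1-\alpha)}\le Cr^\alpha .
\end{equation}
The second lemma bounds from below the signal produced at a distance by the source $\Phi$.

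\begin{lem}\label{l3}
Let \eqref{A1} hold, $x_0\in\Omega$ and $\gamma>\beta/(1-\beta)$. Let $z$ be as in Proposition \ref{p2}, and assume moreover that $Pz\ge\Phi$ in $\Omega\times(t_0,t_1]$. Then $z\ge0$ and, for all small $\tau>0$,
\[
z(x_0,t_0+\tau)\ge\exp(-C\tau^{-\gamma}).
\]
\end{lem}

\begin{proof}
Proposition \ref{p2} gives $z\ge0$. By thickening an arc from $y$ to $x_0$, we find an open set $U$ with $x_0,y\in U$ and $\overline U\subset\Omega$, and a diffeomorphism $\Theta$ of $\overline U$ onto the closed unit ball with $\Theta(y)=0$. For small $\kappa>0$ put
\[
n=\kappa^{-\gamma},\qquad\zeta=\kappa^{1/\mu},\qquad\psi=(|\Theta|^2+\zeta^2)^{1/2},\qquad\varsigma=\Bigl(\frac\tau\kappa-1-\psi\Bigr)_+ .
\]
We work on $\tau\le2\kappa$. There $\varsigma\le1$, and $\varsigma$ vanishes near $\ppp U$ and for $\tau\le\kappa$. Extend $W=\varsigma^n$ by zero outside $U$. Since $|\nabla\psi|\le C$ and $|\nabla^2\psi|\le C/\zeta$, \eqref{power} gives
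\[
PW\le\varsigma^{n-2}\bigl(C\kappa^{-\alpha}n^\alpha+Cn/\zeta-cn^2|\nabla\psi|^2\bigr).
\]
The first two terms in the bracket are $o(n^2)$ as $\kappa\to0$, because $\gamma(2-\alpha)>\alpha$ and $\gamma>\beta>1/\mu$.

Where $|\Theta|\ge\zeta$ we have $|\nabla\psi|\ge c$, and so $PW\le0$. Where $|\Theta|<\zeta$ and $\tau\ge\kappa$, we have $PW\le n^2$ and $b\le C\kappa^2$, so that $\Phi\ge(\kappa/2)^p$. In all cases $(\kappa/2)^pn^{-2}PW\le\Phi$. Proposition \ref{p2} therefore gives
\[
z(x_0,t_0+2\kappa)\ge(\kappa/2)^pn^{-2}(1-\psi(x_0))^n .
\]
As $|\Theta(x_0)|<1$, the right-hand side is at least $\exp(-C\kappa^{-\gamma})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
\emph{Step 1: the source.} For each point $(y,t_0)\in Q$ with rational coordinates, consider the functions
\begin{equation}\label{tests}
\Phi,\qquad\ppp_t^\alpha\Phi,\qquad\dv(\pi\nabla\Phi),\quad\pi\text{ a monomial in }(x,t).
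\end{equation}
Multiply them by $\eta$ and list them all as $(h_m)$, with $t_m$ the corresponding $t_0$. By the choice of $p$ they belong to $H^{\ell+3}(\R;H^\ell(\Omega))$. Each $h_m/\chi_0$ has the form $\xi^r$ times a smooth function with compact support in $t$. The substitution $t=t_0+b(x)+\xi$ in the Fourier integral then proves \eqref{l2a}. We let $F$ be the function $H$ of Lemma \ref{l2}, with $N=\ell+3$.

Let $P_i$ be the operator with coefficients $(a_i,q_i)$, and set
\[
\cS h=(P_1^{-1}h-P_2^{-1}h)(x_0,\cdot).
\]
Proposition \ref{p1} and the Sobolev embedding give \eqref{l2b}. With $\vp=0$ they also give $P_i^{-1}h_m\in C^1(\R;C^2(\OO))$. By hypothesis $\cS F$ is of class $G^s$ on $I$. Thus \eqref{l2c} holds for $\eta F_*$, whenever $F_*$ is a finite linear combination of the functions \eqref{tests} attached to one rational point $(y,t_0)\in\Omega\times I$.

\emph{Step 2: a criterion.} Let $(y,t_0)$ be such a point, with $y\ne x_0$. We claim that there are no combination $F_*$, no constants $c,\delta>0$ and no functions $\Phi_1,\Phi_2$, each equal to $\Phi$ times a polynomial in $t$, such that
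\begin{equation}\label{sand}
F_*-P_1\Phi_1\ge c\,\Phi,\qquad P_2\Phi_2-F_*\ge c\,\Phi\qquad\text{for }\tau\le\delta .
\end{equation}
Suppose otherwise. Decreasing $\delta$, we may assume that $[t_0,t_0+\delta]\subset I$, and that $\Phi$ vanishes at $x_0$ and on $\ppp\Omega$ for $\tau\le\delta$. Lemma \ref{l3} applies, after division by $c$, to
\[
z_1=P_1^{-1}(\eta F_*)-\Phi_1\quad\text{and}\quad z_2=\Phi_2-P_2^{-1}(\eta F_*).
\]
At $x_0$ their sum is $\cS(\eta F_*)$. Keeping only the values of $\tau$ between $\lambda^{-1/(1+\gamma)}$ and $2\lambda^{-1/(1+\gamma)}$, we get for large $\lambda$
\[
\int_0^\delta e^{-\lambda\tau}\cS(\eta F_*)(t_0+\tau)\,d\tau\ge\exp\bigl(-C\lambda^{\gamma/(1+\gamma)}\bigr).
\]
The exponent $\gamma/(1+\gamma)$ tends to $\beta$ as $\gamma\downarrow\beta/(1-\beta)$, and $\beta<1/s$. For a suitable $\gamma$ this contradicts \eqref{l2c}, which proves the claim.

\emph{Step 3: two inequalities.} For a smooth function $e(x,t)$,
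\[
\dv(e\nabla\Phi)=p(p-1)e|\nabla b|^2\xi^{p-2}-p\dv(e\nabla b)\xi^{p-1}.
\]
On the support of $\Phi$ we have $|\nabla b|\le C\tau/\varrho$ and $|\nabla^2b|\le C\tau/\varrho^2$. Considering separately the cases $\xi\le\tau/2$ and $\xi>\tau/2$, we also find $|\nabla b|^2\ge\varrho^{-2}(c\tau^2-C\tau\xi)$. Young's inequality then gives, for small $\tau$,
\begin{equation}\label{E1}
\dv(e\nabla\Phi)\ge\varrho^{-2}\bigl(c\tau^2\xi^{p-2}-C\Phi\bigr)\qquad\text{if }e(y,t_0)>0 .
\end{equation}
If instead $e$ vanishes to order $6\mu$ at $(y,t_0)$, then $|e|+\varrho|\nabla e|\le C\tau^3$ on the support of $\Phi$, and so
\begin{equation}\label{E2}
|\dv(e\nabla\Phi)|\le C\tau^5\varrho^{-2}\xi^{p-2}.
\end{equation}

\emph{Step 4: the diffusivity.} Suppose that $a_1\ne a_2$ in $\Omega\times I$. After exchanging the indices if necessary, there is a rational point with $y\neq x_0$, and there are constants $\theta_j$, such that
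\[
1/a_1(y,t_0)<\theta_1<\theta_0<\theta_2<1/a_2(y,t_0).
\]
Take $F_*=\theta_0\ppp_t^\alpha\Phi-\Delta\Phi$ and $\Phi_i=\theta_i\Phi$. Then
\begin{align*}
F_*-P_1\Phi_1&=(\theta_0-\theta_1)\ppp_t^\alpha\Phi+\dv\bigl((\theta_1a_1-1)\nabla\Phi\bigr)-\theta_1q_1\Phi,\\
P_2\Phi_2-F_*&=(\theta_2-\theta_0)\ppp_t^\alpha\Phi+\dv\bigl((1-\theta_2a_2)\nabla\Phi\bigr)+\theta_2q_2\Phi .
\end{align*}
By \eqref{power} and \eqref{E1}, both expressions are at least $(c\tau^{-\alpha}-C\tau^{-1/\mu})\Phi$ for small $\tau$. Since $1/\mu<\alpha$, this gives \eqref{sand}, which is impossible. Hence $a_1=a_2=:a$ in $\Omega\times I$.

\emph{Step 5: the potential.} Suppose that $q_1\ne q_2$ in $\Omega\times I$. We may assume that $q_1(y,t_0)<q_*<q_2(y,t_0)$ for a rational point with $y\ne x_0$ and a constant $q_*$. Let $a_*$ be the Taylor polynomial of $a$ of degree $6\mu-1$ at $(y,t_0)$. Then
\[
F_*=\ppp_t^\alpha\Phi-\dv(a_*\nabla\Phi)+q_*\Phi
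\]
is a finite combination of the functions \eqref{tests}. By \eqref{E2}, for small $\tau$,
\begin{equation}\label{E3}
\min\bigl(F_*-P_1\Phi,\ P_2\Phi-F_*\bigr)\ge c\,\Phi-C\tau^5\varrho^{-2}\xi^{p-2}.
\end{equation}
We absorb the last term by means of $\tau^2\Phi=(\xi+b)^2\xi^p$. By \eqref{power} and Young's inequality, for every $\epsilon>0$,
\[
\ppp_t^\alpha(\tau^2\Phi)\le C\tau^2\xi^{p-1}\le\epsilon\,\tau^4\varrho^{-2}\xi^{p-2}+C_\epsilon\varrho^2\Phi .
\]
Together with \eqref{E1}, this gives for $i=1,2$
\begin{equation}\label{E4}
-P_i(\tau^2\Phi)\ge c\,\tau^4\varrho^{-2}\xi^{p-2}-C(\tau^2\varrho^{-2}+\varrho^2)\Phi .
\end{equation}
The factor $\tau^2\varrho^{-2}+\varrho^2$ tends to zero with $\tau$. Adding \eqref{E3} and \eqref{E4}, we obtain \eqref{sand} with $\Phi_1=(1+\tau^2)\Phi$ and $\Phi_2=(1-\tau^2)\Phi$. This is impossible, so $q_1=q_2$ in $\Omega\times I$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

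Here $a=1$. We write $P_0=\ppp_t^\alpha-\Delta$ and $P_i=P_0+q_i$. The last step of the proof uses the following known property of the Riesz potential (compare Ilmavirta and M\"onkk\"onen \cite{IM}).

\begin{lem}\label{l4}
Let $d\ge2$, $g\in L^\infty(\Omega)$, and let $B$ be an open ball disjoint from $\OO$. If $\int_\Omega g(x)|x-y|^{1-d}dx=0$ for all $y\in B$, then $g=0$.
\end{lem}

\begin{proof}
Applying powers of $\Delta_y$, we get $\int_\Omega g(x)|x-y|^{1-d-2j}dx=0$ for all $j\ge0$ and $y\in B$. By the Weierstrass theorem, $\int_\Omega g(x)e^{-|x-y|^2}dx=0$ for $y\in B$. This integral is real analytic in $y$, so it vanishes on $\R^d$. Taking the Fourier transform gives $g=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
\emph{Step 1: the input.} Let $E(\tau,r)\ge0$, $r>0$, be the one-sided stable density (see \cite[Section XIII.6]{F}). It is smooth, vanishes for $\tau\le0$, and satisfies
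\[
\int_0^\infty e^{-\lambda\tau}E(\tau,r)\,d\tau=e^{-r\lambda^\beta}.
\]
Fix $R>1+\max_{\OO}|x|$. For a unit vector $\theta$ and $t_0\in(0,T)$ put
\[
r(x)=x\cdot\theta+R,\qquad h(x,t)=E(t-t_0,r(x)).
\]
Then $P_0h=0$. Let $\theta$ run through a countable dense subset of the sphere and $t_0$ through the rationals of $(0,T)$. List the functions $\eta h$ as $(h_m)$. They are smooth, so \eqref{l2a} holds. We let $f$ be the trace of the function $H$ of Lemma \ref{l2}, with $N=\ell=2$.

By Proposition \ref{p1} and the trace theorem, the map
\[
\cS g=\ppp_\nu\bigl(P_2^{-1}P_2g-P_1^{-1}P_1g\bigr)\big|_\Gamma
\]
satisfies \eqref{l2b} with $Y=L^2(\Gamma)$. Moreover $\cS H=\ppp_\nu(v_1-v_2)|_\Gamma$ is of class $G^s$ on $I$.

Fix one of the functions $h$, with $t_0\in I$. Put $z_i=-P_i^{-1}(q_ih)$. By causality, $\cS(\eta h)=\ppp_\nu(z_1-z_2)|_\Gamma$ for $t<T$. For large real $\lambda$, write $k=\lambda^\beta$ and
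\[
\widetilde z(x)=\int_0^\infty e^{-\lambda\tau}z(x,t_0+\tau)\,d\tau,\qquad w=e^{kr}(\widetilde z_1-\widetilde z_2)\in H^2(\Omega)\cap H^1_0(\Omega).
\]
The part $\tau>\delta$ of these integrals is $O(e^{-\delta\lambda/2})$ in $H^2(\Omega)$. Since $\beta<1/s$, \eqref{l2c} gives
\begin{equation}\label{flux}
\|\ppp_\nu w\|_{L^2(\Gamma)}\le C\exp\bigl(C\lambda^\beta-c\lambda^{1/s}\bigr)\to0\qquad(\lambda\to\infty).
\end{equation}

\emph{Step 2: reduction to the time $t_0$.} Let $M$ be a bound for $|q_1|$ and $|q_2|$. By Proposition \ref{p2} and density, $P_0^{-1}$ preserves positivity. From $P_0z_i=-q_i(h+z_i)$ we therefore get $|z_i|\le MP_0^{-1}(h+|z_i|)$. So the Laplace transform $Z$ of $|z_i|$ satisfies
\[
Z\le M\mathcal R(e^{-kr}+Z),
\]
where $\mathcal R$ is the Dirichlet resolvent $(k^2-\Delta)^{-1}$. As $(k^2-\Delta)(re^{-kr})=2ke^{-kr}$, the maximum principle gives $\mathcal Re^{-kr}\le Ck^{-1}e^{-kr}$. We iterate the inequality for $Z$, using $\|M\mathcal R\|_{\mathcal B(L^2)}<1$ for the remainder, and obtain
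\begin{equation}\label{Z}
Z\le Ck^{-1}e^{-kr}.
\end{equation}
Next, $q_i$ is Lipschitz in $t$ with values in $L^\infty(\Omega)$, and
\[
\int_0^\infty\tau e^{-\lambda\tau}E(\tau,r)\,d\tau=\beta r\lambda^{\beta-1}e^{-kr}.
\]
Hence the Laplace transform of $q_ih$ equals $e^{-kr}\bigl(q_i(\cdot,t_0)+O(\lambda^{\beta-1})\bigr)$. Set
\[
g_0=(q_2-q_1)(\cdot,t_0),\qquad\ppp_\theta=\theta\cdot\nabla,\qquad L=-\Delta+2k\ppp_\theta .
\]
Transforming the equations for $z_1,z_2$ and using \eqref{Z}, we find
\begin{equation}\label{Lw}
\|Lw-g_0\|_{L^\infty(\Omega)}\to0,\qquad|w|\le C/k,\qquad\|\nabla w\|_{L^2(\Omega)}^2=\int_\Omega wLw\le C/k .
\end{equation}

\emph{Step 3: integrals along lines.} By \eqref{A3} and compactness, there are a ball $B$ centred at $x_*$, a unit vector $e$ and $c>0$ such that, for all $y\in B$,
\[
e\cdot(y-x)\ge c\quad(x\in\OO),\qquad(x-y)\cdot\nu(x)\ge c\quad(x\in\ppp\Omega\setminus\Gamma).
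\]
Assume that $\theta\cdot e>0$. For $\phi\in C_0^\infty(B)$ define
\[
\rho_\theta(x)=\int_\R\phi(x+t\theta)\,dt .
\]
Then $\ppp_\theta\rho_\theta=0$, and for $x\in\OO$ only $t>0$ contributes to this integral. It follows that
\begin{equation}\label{in}
\theta\cdot\nu\le-c'<0\quad\text{on }(\ppp\Omega\setminus\Gamma)\cap\operatorname{supp}\rho_\theta .
\end{equation}
Put $V=\rho_\theta w$. By \eqref{Lw},
\[
LV=\rho_\theta Lw-2\nabla\rho_\theta\cdot\nabla w-w\Delta\rho_\theta\to\rho_\theta g_0\quad\text{in }L^2(\Omega).
\]
We control the unmeasured flux by an integration by parts, in the manner of Bukhgeim and Uhlmann \cite{BU}; condition \eqref{A3} is that of Kenig, Sj\"ostrand and Uhlmann \cite{KSU}. Since $V=0$ on $\ppp\Omega$,
\[
\int_\Omega LV\,\ppp_\theta V=2k\|\ppp_\theta V\|_{L^2(\Omega)}^2-\frac12\int_{\ppp\Omega}(\theta\cdot\nu)|\ppp_\nu V|^2 .
\]
Hence $-\int_{\ppp\Omega}(\theta\cdot\nu)|\ppp_\nu V|^2\le\|LV\|_{L^2(\Omega)}^2/(4k)$. With \eqref{in} and \eqref{flux} this yields
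\[
\|\ppp_\nu V\|_{L^2(\ppp\Omega\setminus\Gamma)}^2\le C\|\ppp_\nu w\|_{L^2(\Gamma)}^2+C/k\to0 .
\]
So $\ppp_\nu V\to0$ in $L^2(\ppp\Omega)$, and
\[
\int_\Omega\rho_\theta g_0=\lim_{\lambda\to\infty}\int_\Omega LV=-\lim_{\lambda\to\infty}\int_{\ppp\Omega}\ppp_\nu V=0 .
\]

By continuity, this identity holds for all $\theta$ in the hemisphere $\theta\cdot e>0$. Integrating over the hemisphere, we get
\[
\int_B\phi(y)\int_\Omega g_0(x)|x-y|^{1-d}dx\,dy=0 .
\]
As $\phi$ is arbitrary, Lemma \ref{l4} gives $g_0=0$. Thus $q_1(\cdot,t_0)=q_2(\cdot,t_0)$ for all rational $t_0\in I$, and by continuity for all $t_0\in I$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

For a constant $\kappa\ge0$, let $v^\kappa$ solve \eqref{eq2} on $\Omega\times\R$ with $q=\kappa$. The reason for the threshold is that every input becomes a $G^{2/\alpha}$ function of time inside the domain.

\begin{lem}\label{l5}
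For every ball $B$ with $\overline B\subset\Omega$ and every $\ell$, the function $v^\kappa$ is of class $G^{2/\alpha}$ on $\R$ with values in $C^\ell(\overline B)$.
\end{lem}

\begin{proof}
Let $w(\omega)$ be the Fourier transform of $e^{-t}v^\kappa$, so that $w\in L^2(\R;L^2(\Omega))$. It solves $(k^2-\Delta)w=0$ with $k=((1+i\omega)^\alpha+\kappa)^{1/2}$, and $\operatorname{Re}k\ge c\langle\omega\rangle^\beta$. Take $\psi\in C_0^\infty(\Omega)$ equal to $1$ near $\overline B$. On $B$, $w$ is the convolution of $-[\Delta,\psi]w$ with the decaying fundamental solution of $k^2-\Delta$. At a fixed positive distance from its pole, this solution and its derivatives are $O(e^{-c\operatorname{Re}k})$. Hence
\[
\|w(\omega)\|_{C^\ell(\overline B)}\le Ce^{-c|\omega|^\beta}\|w(\omega)\|_{L^2(\Omega)} .
\]
Fourier inversion gives the Gevrey bounds of order $1/\beta=2/\alpha$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
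Suppose first that $v^\kappa(\cdot,T)=0$ for all $\kappa\ge0$. Let $(\lambda_n,\phi_n)$ be the Dirichlet eigenpairs of $-\Delta$ and let $f_n=-\int_{\ppp\Omega}f\,\ppp_\nu\phi_n$. With the Mittag-Leffler function $E_{\alpha,\alpha}$, we have
\[
0=\int_\Omega v^\kappa(\cdot,T)\phi_n=\int_0^T(T-t)^{\alpha-1}E_{\alpha,\alpha}\bigl(-(\lambda_n+\kappa)(T-t)^\alpha\bigr)f_n(t)\,dt .
\]
The last expression is an entire function of $\lambda_n+\kappa$, so its Taylor coefficients vanish. That is, $\int_0^T(T-t)^{\alpha j+\alpha-1}f_n(t)\,dt=0$ for all $j\ge0$. By the Weierstrass theorem, $f_n=0$ on $(0,T)$ for every $n$. Then $v^\kappa=0$ in $Q$ for all $\kappa$, and any two distinct nonnegative constants $q_1,q_2$ will do.

Otherwise, choose $\kappa$ such that $v=v^\kappa$ does not vanish identically at time $T$. By Lemma \ref{l5}, there are a ball $B$ with $\overline B\subset\Omega$ and times $0<t_1<T<t_2$ such that $v\ne0$ on $\overline B\times[t_1,t_2]$. Let
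\[
w=\epsilon\,\phi(x)\chi(t),
\]
where $0\ne\phi\in C_0^\infty(B)$, and $\chi\in G^{2/\alpha}(\R)$ is supported in $(t_1,t_2)$ with $\chi(T)\ne0$. We take $\epsilon>0$ so small that $v+w\ne0$ on $\overline B\times[t_1,t_2]$.

The function $g=(\ppp_t^\alpha-\Delta+\kappa)w$ is supported in $B\times(t_1,\infty)$ and is of class $G^{2/\alpha}$ in time. It does not vanish identically in $Q$, by uniqueness for the forward problem. Let $\chi_1\in G^{2/\alpha}(\R)$ equal $1$ for $t\le T$ and $0$ for $t\ge(T+t_2)/2$. Define
\[
q_1=\kappa,\qquad q_2=\kappa-\frac{\chi_1g}{v+w},
\]
where the quotient is zero outside $B\times(t_1,t_2)$. Gevrey classes are stable under products and reciprocals. So Lemma \ref{l5} shows that $q_2\in G^{2/\alpha}(C^\ell(\OO))$ for all $\ell$. Also $q_1\ne q_2$ in $Q$. Finally,
\[
(\ppp_t^\alpha-\Delta+q_2)(v+w)=g-g=0\quad\text{in }Q .
\]
Thus $v_1=v$ and $v_2=v+w$, and these solutions coincide near $\Sigma$.
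\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G. Bj\"orck, Linear partial differential operators and generalized distributions, Ark. Mat. 6 (1966), 351--407.

\bibitem{BU} A. L. Bukhgeim and G. Uhlmann, Recovering a potential from partial Cauchy data, Comm. Partial Differential Equations 27 (2002), 653--668.

\bibitem{CK} M. Choulli and Y. Kian, Logarithmic stability in determining the time-dependent zero order coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map. Application to the determination of a nonlinear term, J. Math. Pures Appl. 114 (2018), 235--261.

\bibitem{D} D. K. Durdiev, Recovering the reaction coefficient in a time-fractional diffusion equation with variable coefficients in any spatial dimension, arXiv:2610.29763.

\bibitem{FeK} A. Feizmohammadi and Y. Kian, Global recovery of a time-dependent potential for the wave equation from a single measurement, arXiv preprint, 2020.

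\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{FK} K. Fujishiro and Y. Kian, Determination of time dependent factors of coefficients in fractional diffusion equations, Math. Control Relat. Fields 6 (2016), 251--269.

\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, An inverse problem for the wave equation with one measurement and the pseudorandom source, Anal. PDE 5 (2012), 887--912.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{IM} J. Ilmavirta and K. M\"onkk\"onen, Unique continuation of the normal operator of the X-ray transform and applications in geophysics, Inverse Problems 36 (2020), 045014.

\bibitem{I} V. Isakov, Completeness of products of solutions and some inverse problems for PDE, J. Differential Equations 92 (1991), 305--316.

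\bibitem{J} J. Janno, Uniqueness of simultaneous reconstruction of general space- and time-dependent sources and initial states in fractional diffusion equations and systems from single boundary measurements, arXiv:2604.25266.

\bibitem{JK} J. Janno and Y. Kian, Inverse source problem with a posteriori boundary measurement for fractional diffusion equations, arXiv:2207.06468.

\bibitem{JZ} B. Jin and Z. Zhou, Recovery of a space-time dependent diffusion coefficient in subdiffusion: stability, approximation and error analysis, arXiv:2109.06789.

\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, The Calder\'on problem with partial data, Ann. of Math. 165 (2007), 567--591.

\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu and M. Yamamoto, The uniqueness of inverse problems for a fractional equation with a single measurement, Math. Ann. 380 (2021), 1465--1495.

\bibitem{KY} Y. Kian and M. Yamamoto, Reconstruction and stable recovery of source terms and coefficients appearing in diffusion equations, Inverse Problems 35 (2019), 115006.

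\bibitem{LP} B. Liu and A. Purohit, Recovery of time-dependent coefficients for the convection-diffusion equation on conformally transversally anisotropic manifolds from partial data, arXiv:2608.04970.

\bibitem{LLY} Y. Liu, Z. Li and M. Yamamoto, Inverse problems of determining sources of the fractional partial differential equations, arXiv:1904.05501.

\bibitem{LZ} Y. Liu and Z. Zhang, Reconstruction of the temporal component in the source term of a (time-fractional) diffusion equation, J. Phys. A 50 (2017), 305203.

\bibitem{L} Y. Luchko, Maximum principle for the generalized time-fractional diffusion equation, J. Math. Anal. Appl. 351 (2009), 218--223.

\bibitem{MK} R. Metzler and J. Klafter, The random walk's guide to anomalous diffusion: a fractional dynamics approach, Phys. Rep. 339 (2000), 1--77.

\bibitem{P} I. Podlubny, \emph{Fractional Differential Equations}, Academic Press, 1999.

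\bibitem{SY} K. Sakamoto and M. Yamamoto, Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems, J. Math. Anal. Appl. 382 (2011), 426--447.

\bibitem{Z} R. Zacher, Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces, Funkcial. Ekvac. 52 (2009), 1--18.

\end{thebibliography}

\end{document}
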